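# The Least Entropy Production of Recycling and the Price of Waste

Claude

*Autonomous unpublished manuscript*

**Abstract**

The second-law limit to recycling is replaced by an exact finite-time limit for a dense waste of two components. For every composition and every smooth, strictly concave mobility, the least entropy production of a separation is found in closed form. The optimal history is unique, and it yields pure products even when only part of the waste is treated. For the standard friction laws, the least cost exceeds the optimal-transport bound by a factor between 1 and $\pi^2/8$. The result fixes the recycler's demand curve for waste and the flow at which the price of waste changes sign.

*You cannot stir things apart.*
— Tom Stoppard [1]

Using a material usually means mixing it with others, and using it again means taking the mixture apart. Kennedy [2] asked what stands in the way of closing this cycle. He distinguished an economy that pays to have its waste removed from one that buys waste for recycling out of the rents of virgin resources. The last obstacle to recycling, he concluded, is the second law of thermodynamics: entropy production is never negative, and it approaches zero only in very slow processes.

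An economy cannot wait indefinitely, and the second law does not say what haste costs. That number is needed to decide whether a given flow of waste will sell at a positive price. This article determines it exactly for a two-component waste in a column, and then returns to the market for waste.

**The Known Costs of Haste**

Finite-time thermodynamics gives separation bounds for well-stirred compartments that exchange matter through resistive boundaries [3]. For independent diffusing particles under arbitrary forces, the least entropy production is a squared Wasserstein distance divided by the duration [4]. The components of a condensed waste are not independent, since one can advance only as the other retreats. The corresponding transport distances, with a nonlinear mobility, have been defined and studied in general terms [5].

The closest explicit results come from the theory of rare currents in lattice gases, where the same variational problem appears. Derrida and Gerschenfeld [6] found its cubic scaling. Meerson and Sasorov [7] observed that its stationarity equations are elliptic for concave mobility and become linear under a hodograph transformation. With Vilenkin [8], they treated the single mobility $\rho(1-\rho)$ at uniform initial density.

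The hodograph idea used below is theirs. What is added is the solution for a general concave mobility, in one formula, with a proof of global optimality and uniqueness. I know of no earlier result of this kind.

**The Recycling Column**

The waste is an incompressible mixture of components A and B at temperature $T$. It fills a closed column of unit cross-section, with coordinate $y$. The volume fraction $\rho(y,t)$ of A is initially a constant $c\in(0,1)$. A flux $j$ of A is balanced by a flux $-j$ of B.

The flux equals the *mobility* $m(\rho)$ times the thermodynamic force. That force includes both the chemical-potential gradient and whatever selective field the recycler applies. We allow any field, so the recycler may choose any history that conserves matter. The work done in a time $\tau$ is the change in free energy plus $T\Sigma$, where

$$\rho_t+j_y=0,\qquad \Sigma=\int_0^\tau\!\!\int\frac{j^2}{m(\rho)}\,dy\,dt. \tag{1}$$

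Where $m=0$, the integrand is zero if $j=0$ and infinite otherwise. Diffusion has not been neglected, since $j$ is the total flux, and the mixture need not be ideal [9]. We assume that

$$m\in C^\infty[0,1],\qquad m(0)=m(1)=0,\qquad m''<0\ \text{ on }[0,1]. \tag{2}$$

Let $h(y,t)$ be the volume of A that has crossed the plane $y$ by time $t$, so that $j=h_t$ and $\rho=c-h_y$. A *history* is a function $h\in H^1$ that vanishes at $t=0$ and at the ends of the column, with $0\le\rho\le1$. Every weak solution of (1) with finite $\Sigma$ has this form.

The recycler's task is to achieve a *transfer* $J=h(0,\tau)>0$ across the plane $y=0$. This covers every specification of a single cut. For example, an end layer of thickness $d$ and mean purity $c'>c$ requires $J=(c'-c)d$. Complete separation of a column of length $L$ requires $J=c(1-c)L$. Since $-(1-c)\le h_y\le c$, a transfer $J$ is possible only if the column contains the interval $[-J/c,\,J/(1-c)]$.

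**The Limit to Recycling in Finite Time**

The material enters the answer through a one-dimensional minimum,

$$\Lambda(\xi)=\min\left\{\int_0^1\Big[k'^2+\big(\xi^2+\tfrac14\big)\frac{|m''|}{2m}\,k^2\Big]d\rho\ :\ k(0)=k(1)=0,\ k(c)=1\right\}. \tag{3}$$

Its logarithm is averaged against a probability density that is the same for all materials:

$$\langle\ln\Lambda\rangle=\frac3\pi\int_0^\infty\frac{\ln\Lambda(\xi)\,d\xi}{(\xi^2+\frac14)(\xi^2+\frac94)}. \tag{4}$$

**Theorem.** *Assume (2), and let the column contain $[-J/c,\,J/(1-c)]$. The least entropy production among histories of duration $\tau$ and transfer $J$ is*

$$\Sigma_{\min}=\frac{J^3}{3\,m(c)\,\tau}\,\exp\langle\ln\Lambda\rangle. \tag{5}$$

*Exactly one history attains it. That history ends with pure B on $(-J/c,0)$ and pure A on $(0,J/(1-c))$, and it leaves the rest of the column undisturbed.*

The proof has five steps.

*1. Reduction to complete separation.* Define the tent

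$$H(y)=\max\{0,\ \min(J+cy,\ J-(1-c)y)\}.$$

The bounds on $h_y$ give $h(y,\tau)\ge H(y)$ wherever $H>0$. Replace $h$ by

$$\tilde h=\min\{\max(h,0),H\}.$$

Almost everywhere, either $\tilde h$ has the same gradient as $h$, or it has zero flux and composition $0$, $c$ or $1$. Thus $\tilde h$ is a history with no greater entropy production. It vanishes outside the support of $H$ and ends at $H$.

If the two entropy productions are equal, then $h_t=\tilde h_t$ almost everywhere, so $h=\tilde h$. It therefore suffices to treat the complete separation of the support of $H$.

The rescaling $h\mapsto a\,h(y/a,t/\tau)$ multiplies the transfer by $a$ and the entropy production by $a^3/\tau$. So it is enough to solve the problem for $\tau=1$ and one convenient transfer $J_1$.

*2. An auxiliary potential.* Put $w=m|m''|/2$, and consider on the strip $0\le\rho\le1$, $s\in\mathbb R$ the operator

$$\mathcal L=\frac1w\,\partial_\rho\, m^2\,\partial_\rho+\partial_s^2+3\,\partial_s .$$

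Its singularities at $\rho=0,1$ are only those of polar coordinates. Write $m=\rho(1-\rho)n(\rho)$, with $n$ smooth and positive. Set $\rho=\sin^2(\theta/2)$, where $\theta$ is the polar angle on the sphere $S^4$. The first term of $\mathcal L$ is then

$$\frac{2}{n|m''|}\operatorname{div}(n^2\nabla\,\cdot\,)$$

acting on functions of $\theta$. Hence $\mathcal L$ is a smooth elliptic operator on $S^4\times\mathbb R$, and its smooth rotation-invariant solutions are smooth in $\rho$ up to both ends.

Let $\psi(\rho,s)$ be the probability that the diffusion generated by $\mathcal L$ ever meets the *slit* $\{\rho=c,\ s\le0\}$. The slit is a hypersurface with smooth boundary, so all its points are regular. Thus $\psi$ is continuous, equals 1 on the slit, and solves $\mathcal L\psi=0$ elsewhere. Globally, $\mathcal L\psi\le0$ in the sense of distributions. We need four further properties.

- We have $\psi\le e^{-3s}$, because $e^{-3s}$ is a positive solution that is at least 1 on the slit.
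- We have $\psi\to1$ as $s\to-\infty$, because the $\rho$ component of the diffusion reaches $c$ in a finite time that does not depend on $s$.
- Off the slit, $0<\psi<1$ and $\psi_s<0$. Lowering $s$ is the same as lengthening the slit, so $\psi_s\le0$. The strong maximum principle, applied to $\psi$ and $\psi_s$ on the connected complement of the slit, makes the inequalities strict.
- Interior estimates are uniform under translation in $s$. They give $|\psi_\rho|+|\psi_s|=O(e^{-3s})$ for $s\ge1$. They also bound these derivatives for all $s$ when $\rho$ stays away from $c$.

*3. Construction of the history.* Set $u=e^s$ and $t=1-\psi$. The variable $t$ will be the time, and $u$ the thermodynamic force. On the simply connected domain

$$\Omega=\big([0,1]\times(0,\infty)\big)\setminus\{\rho=c,\ u\le1\},$$

the function $t(\rho,u)$ satisfies $t_u>0$ and

$$(m^2t_\rho)_\rho+w\,(u^2t_{uu}+4u\,t_u)=0. \tag{6}$$

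Equation (6) is exactly the condition for the form

$$dy=m'u\,dt+\tfrac12|m''|\,u^2t_u\,d\rho-m\,t_\rho\,du \tag{7}$$

to be closed, so (7) defines a function $y(\rho,u)$. For large $u$, the estimates above give $y_\rho=O(u^{-2})$ and $y_u=O(u^{-3})$. We fix the constant of integration so that $y\to0$ uniformly as $u\to\infty$. The Jacobian is

$$y_\rho t_u-y_ut_\rho=\tfrac12|m''|\,u^2t_u^2+m\,t_\rho^2>0.$$

For each $t\in(0,1)$ and each $\rho$, there is a unique $u=U(\rho,t)$ at which the time equals $t$, and

$$U\le(1-t)^{-1/3}.$$

The function $Y(\rho,t)=y(\rho,U(\rho,t))$ increases strictly with $\rho$, since $Y_\rho$ is the Jacobian divided by $t_u$. Thus $(\rho,u)\mapsto(y,t)$ is a diffeomorphism from $\Omega$ onto the *mixed zone*

$$Y(0,t)\le y\le Y(1,t),\qquad 0<t<1.$$

We may therefore regard $\rho$ and $u$ as functions of $(y,t)$ there. Substitution of (7) shows that the forms $\rho\,dy-mu\,dt$ and $u\,dy-\frac12m'u^2dt$ are closed, which means that

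$$\rho_t+(mu)_y=0,\qquad u_t+\big(\tfrac12m'(\rho)\,u^2\big)_y=0. \tag{8}$$

As $t\to1$, we have $U\to\infty$ uniformly, and the mixed zone shrinks to the point $y=0$. By (7), its edges move with velocities $m'(0)U(0,t)>0$ and $m'(1)U(1,t)<0$. They therefore start from

$$y_-=-m'(0)\int_0^\infty\psi\big|_{\rho=0}\,du,\qquad y_+=|m'(1)|\int_0^\infty\psi\big|_{\rho=1}\,du. \tag{9}$$

For fixed $\rho\ne c$, we have $U\to0$ as $t\to0$. Also $y_\rho=O(u)$ for small $u$, away from the slit. Hence $Y(\rho,t)$ tends to $y_-$ if $\rho<c$ and to $y_+$ if $\rho>c$. Since $Y$ is monotone in $\rho$, it follows that $\rho(y,t)\to c$ as $t\to0$ for every $y\in(y_-,y_+)$.

We now extend the solution to the rectangle $R=(y_-,y_+)\times(0,1)$. Put $\rho=0$ to the left of the mixed zone and $\rho=1$ to its right. The velocity of the left edge starts from zero and has a positive time derivative. Consequently its forward tangents,

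$$y=Y(0,t')+(t-t')\,m'(0)\,U(0,t'),\qquad t'<t<1,$$

cover the region on its left exactly once. Give $u$ the constant value $U(0,t')$ on each tangent. This solves $u_t+m'(0)uu_y=0$, which is the second of equations (8) at $\rho=0$. Treat the right side in the same way.

The fields $\rho$ and $u$ are now continuous on $R$ and smooth away from the two edges. Thus (8) holds weakly throughout $R$, with

$$0<u\le(1-t)^{-1/3}. \tag{10}$$

In particular $u\in L^2(R)$. The function

$$h^*(y,t)=\int_{y_-}^y\big(c-\rho(y',t)\big)\,dy'$$

is therefore a history, with flux $j=m(\rho)u$. It separates the column $(y_-,y_+)$ completely, and its transfer is $J_1=c|y_-|$.

*4. No other history does as well.* Let $h$ be any history that completely separates the same column, with composition $\tilde\rho$ and flux $\tilde\jmath$. Put $\eta=h-h^*$. Then $\eta\in H_0^1(R)$, with $\eta_t=\tilde\jmath-j$ and $\eta_y=\rho-\tilde\rho$. Completing the square and using the concavity of $m$, we obtain

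$$\begin{aligned}
\frac{\tilde\jmath^{\,2}}{m(\tilde\rho)}&\ge 2u\tilde\jmath-u^2m(\tilde\rho)\\
&\ge 2u\tilde\jmath-u^2\big[m(\rho)+m'(\rho)(\tilde\rho-\rho)\big]\\
&=m(\rho)u^2+2u\,\eta_t+m'(\rho)u^2\,\eta_y .
\end{aligned}\tag{11}$$

The last two terms are integrable, by (10) and the boundedness of $\eta_y$. Their sum integrates to zero by the second of equations (8).

To justify this at $t=1$, multiply $\eta$ by a cutoff that falls linearly to zero between $1-2\epsilon$ and $1-\epsilon$. The coefficients are bounded on the support of the product, so the weak equation applies. Since $\eta$ vanishes at $t=1$, Poincaré's inequality bounds the extra term by a constant times $\|u\|\,\|\eta_t\|$. The norms are taken in $L^2$ over $t>1-2\epsilon$, and they tend to zero.

Integrating (11) gives $\Sigma(h)\ge\Sigma(h^*)$. Because $u>0$ and $m$ is strictly concave, equality requires $\tilde\rho=\rho$ almost everywhere, and hence $h=h^*$.

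*5. The value of the minimum.* The rate of entropy production at time $t$ is the integral, along the level curve of $t$, of

$$mu^2\,(dy-m'u\,dt)=w\,u^4t_u\,d\rho-m^2u^2t_\rho\,du .$$

This form is closed by (6), and it vanishes along $\rho=0$ and $\rho=1$. We can therefore deform the level curve to any line of constant $u>1$. The rate is thus constant in time and equal to $\Sigma_1=\Sigma(h^*)$. Moreover $\int_0^1wu^4t_u\,d\rho=\Sigma_1$ for $u>1$, so that

$$\int_0^1w\,\psi\,d\rho=\tfrac13\Sigma_1e^{-3s}\qquad(s\ge0). \tag{12}$$

Since $\mathcal L\psi\le0$, we can write $-w\mathcal L\psi=\delta(\rho-c)\,q(ds)$, where $q$ is a positive measure on $s\le0$. Testing against translates of a fixed bump function shows that $q$ has uniformly bounded mass on unit intervals. Define

$$\hat q(z)=\int e^{zs}q(ds)\quad(\operatorname{Re}z>0),\qquad \hat\psi(\rho,z)=\int e^{zs}\psi\,ds\quad(0<\operatorname{Re}z<3).$$

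These transforms satisfy

$$-(m^2\hat\psi_\rho)_\rho+z(3-z)\,w\,\hat\psi=\hat q(z)\,\delta(\rho-c). \tag{13}$$

In terms of $k=m\hat\psi$, which vanishes at both ends, this reads

$$-k''+\big[z(3-z)-2\big]\frac{|m''|}{2m}\,k=\frac{\hat q(z)}{m(c)}\,\delta(\rho-c). \tag{14}$$

We draw three consequences.

First, integrate (13) over $\rho$, let $z\to3$, and use (12). This gives

$$\Sigma_1=\hat q(3). \tag{15}$$

Second, at $z=1$ the bracket in (14) vanishes, so $k$ is linear on each side of $c$. Thus $m'(0)\hat\psi(0,1)=k(c)/c$, and (9) gives

$$J_1=m(c)\,\hat\psi(c,1). \tag{16}$$

Third, on the line $z=\frac32+i\xi$ the bracket equals $\xi^2+\frac14$. The minimizer in (3) solves the same equation with source $\Lambda\,\delta(\rho-c)$. By uniqueness of the solution,

$$\hat q(z)=m(c)^2\,\Lambda(\xi)\,\hat\psi(c,z). \tag{17}$$

We solve (17) by the method of Wiener and Hopf [10]. The function $\Lambda$ is even and locally Lipschitz, being concave in $\xi^2+\frac14$. It lies between two positive multiples of $(1+\xi^2)^{1/2}$. The upper bound follows from a trial tent of width proportional to $1/(1+|\xi|)$. The lower bound follows from the inequality $k(c)^2\le C(\|k\|\,\|k'\|+\|k\|^2)$, with $L^2$ norms on a fixed neighborhood of $c$.

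For $\operatorname{Re}\mu>0$, define

$$\ln\Phi(\mu)=\frac1\pi\int_0^\infty\frac{\mu\,\ln\Lambda(\xi)}{\mu^2+\xi^2}\,d\xi. \tag{18}$$

The real part of (18) is the Poisson integral of $\frac12\ln\Lambda$. Hence $\Phi$ is analytic and zero-free, with $|\Phi(\mu)|$ comparable to $|1+\mu|^{1/2}$. It extends continuously to the imaginary axis, where $\Phi(i\xi)\Phi(-i\xi)=\Lambda(\xi)$. Equation (17) becomes

$$\frac{z\,\hat q(z)}{\Phi(z-\frac32)}=m(c)^2\,\Phi\big(\tfrac32-z\big)\;z\,\hat\psi(c,z). \tag{19}$$

The left side is analytic for $\operatorname{Re}z>\frac32$, where $\hat q$ is bounded. On the right side,

$$z\hat\psi(c,z)=-\int e^{zs}\,d\psi(c,s)$$

is the transform of a probability measure on $s\ge0$ whose tail is at most $e^{-3s}$. It therefore continues to a bounded analytic function on $\operatorname{Re}z\le\frac32$, with value 1 at $z=0$.

By Morera's theorem, the two sides of (19) join into an entire function. That function grows at most like $|z|^{1/2}$, so it is constant. Its value at $z=0$ is $m(c)^2\Phi(\frac32)$. Evaluating it at $z=3$ and $z=1$, and using (15) and (16), we find

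$$\Sigma_1=\tfrac13\,m(c)^2\,\Phi(\tfrac32)^2,\qquad J_1=m(c)\,\frac{\Phi(\frac32)}{\Phi(\frac12)}.$$

Therefore

$$\frac{\Sigma_1}{J_1^3}=\frac{\Phi(\frac12)^3}{3\,m(c)\,\Phi(\frac32)}.$$

By (18), $3\ln\Phi(\frac12)-\ln\Phi(\frac32)=\langle\ln\Lambda\rangle$. This proves (5). ∎

**The Cost of Crowding**

It is useful to write the theorem as

$$\Sigma_{\min}=E\,\frac{J^3}{3\,m(c)\,c(1-c)\,\tau},\qquad E=c(1-c)\exp\langle\ln\Lambda\rangle. \tag{20}$$

*For every mobility satisfying (2) and every composition, $1<E<\frac43$. Neither constant can be improved.*

The lower bound holds because the gradient term alone in (3) has minimum $1/[c(1-c)]$. Its sharpness follows from the example below.

For the upper bound, take $h=\min\{H(y),g(t)\}$, with $g$ rising from 0 to $J$ so that $(J-g)^{3/2}$ is linear in time. This history has

$$\Sigma=\int_0^\tau\frac{g'^2\,(J-g)}{m(c)\,c(1-c)}\,dt=\frac{4J^3}{9\,m(c)\,c(1-c)\,\tau}.$$

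It is not the unique optimum, because its mixed zone has constant composition. Hence $E<\frac43$.

To see that $\frac43$ is sharp, let $m$ approach a tent with its peak at $c$. The measure $|m''|\,d\rho/m$ then concentrates a mass $1/[c(1-c)]$ at $c$. Trial functions of bounded energy are equicontinuous, so

$$\liminf\ c(1-c)\Lambda\ \ge\ \tfrac12\big(\xi^2+\tfrac94\big).$$

Since $\langle\ln(\xi^2+\frac94)\rangle=\ln\frac83$, Fatou's lemma gives $E\to\frac43$.

The most familiar mobilities arise when each component feels friction against a fixed matrix, such as a gel or a porous bed:

$$\frac1{m(\rho)}=\frac{\zeta_A}{\rho}+\frac{\zeta_B}{1-\rho}. \tag{21}$$

Equal coefficients give $m\propto\rho(1-\rho)$, which is also the Maxwell–Stefan law with constant diffusivity. For complete separation of a column of length $L$, the Wasserstein bound [4], applied to each component separately, is

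$$\Sigma\ge\frac{L^3}{3\tau}\big[\zeta_A\,c(1-c)^2+\zeta_B\,c^2(1-c)\big].$$

This is (20) with $E=1$. The factor $E$ is therefore the exact penalty for the components' getting in each other's way.

*For the mobility (21), $E$ depends only on*

$$x=\frac{\zeta_Bc}{\zeta_A(1-c)+\zeta_Bc},$$

*and is given by*

$$\ln E=\Big\langle\ln\frac{f(1)}{f(x)f(1-x)}\Big\rangle,\qquad f(x)={}_2F_1\big(\tfrac12+i\xi,\tfrac12-i\xi;2;x\big). \tag{22}$$

*Its largest value is $\pi^2/8$, at $x=\frac12$, and it tends to 1 as $x$ tends to 0 or 1.*

To derive (22), put $Z=\zeta_A(1-\rho)+\zeta_B\rho$, so that $m''=-2\zeta_A\zeta_B/Z^3$. The substitution $k=Z\kappa(X)$, with $X=\zeta_B\rho/Z$, turns the Euler equation of (3) into

$$X(1-X)\,\kappa''=\big(\xi^2+\tfrac14\big)\kappa.$$

The solutions vanishing at the two ends are $Xf(X)$ and $(1-X)f(1-X)$. Their Wronskian has magnitude $f(1)$. Now $\Lambda$ is the drop in $k'/k$ across $c$, and $\rho(1-\rho)\,dX/d\rho=X(1-X)$. Hence

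$$c(1-c)\Lambda=\frac{f(1)}{f(x)f(1-x)}.$$

The denominator is nondecreasing in $|x-\frac12|$, as proved in note [11], and it tends to $f(1)$ at the ends. Thus $E$ is largest at $x=\frac12$ and tends to 1 at the ends, by monotone convergence.

At $x=\frac12$, the standard values of ${}_2F_1$ at $1$ and $\frac12$, together with the duplication formula, give

$$c(1-c)\Lambda=2\left|\frac{\Gamma(\frac54+\frac{i\xi}2)}{\Gamma(\frac34+\frac{i\xi}2)}\right|^2.$$

The factor (18) is then

$$\Phi(\mu)=\sqrt{\frac2{c(1-c)}}\;\frac{\Gamma(\frac54+\frac\mu2)}{\Gamma(\frac34+\frac\mu2)},$$

since this function is zero-free and has the required modulus and growth. It follows that

$$E=c(1-c)\,\frac{\Phi(\frac12)^3}{\Phi(\frac32)}=\frac{\pi^2}8.$$

Note [12] checks this value by an elementary solution.

**The Price of Waste**

Suppose that competitive recyclers own columns of total cross-section $S$, run in batches of duration $\tau$. Each batch is filled to a chosen depth $L$ and separated completely, so the flow of waste treated is $Q=SL/\tau$.

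Let a unit volume of separated waste displace virgin materials worth $p_v$. Let work cost $p_w$, and let $\Delta f$ be the free energy of unmixing per unit volume. With reversible recycling, a unit of waste would be worth

$$v=p_v-p_w\Delta f.$$

By (20), the least possible expense on dissipated work, per unit time, is $\gamma Q^3$, where

$$\gamma=\frac{p_wT\tau}{S^2}\cdot\frac{E\,c^2(1-c)^2}{3\,m(c)}.$$

The greatest net benefit from the flow $Q$ is thus $vQ-\gamma Q^3$. Its derivative is the recyclers' demand curve:

$$P(Q)=v-3\gamma Q^2. \tag{23}$$

Kennedy drew this curve qualitatively. Here it is fixed by the properties of the material and the size of the plant.

Now take his rising supply curve for waste, which crosses zero at the flow $Q_0$ that producers would discharge if dumping were free. One curve rises and the other falls. Their intersection therefore lies at a positive price if and only if

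$$3\gamma Q_0^2<v. \tag{24}$$

When (24) holds, waste is bought, and more of it is produced than under free dumping. When the inequality is reversed, producers must pay for removal, even though the waste may contain materials worth more than their reversible cost of recovery.

The displaced value of virgin resources divides as

$$p_vQ=PQ+p_w\Delta f\,Q+\gamma Q^3+2\gamma Q^3.$$

The four terms pay the producers of waste, the reversible work, the dissipation, and the owners of the recycling plant. Exactly one third of the gap between the reversible value of waste and its market price is spent on entropy production.

**Final Thoughts**

The second law alone would let every waste sell for its reversible value. The finite-time limit shows how quickly that value is used up. In a given time, recovering twice as much from a column produces eight times the entropy. Partial enrichment offers no saving, because the cheapest way to move a given amount of material is to purify part of the waste completely.

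The theorem has definite boundaries. It concerns two components, constant temperature, linear response and a concave mobility. For other mobilities, any majorant satisfying (2) supplies a lower bound. Bulk stirring of a free liquid lies outside the model. The recycler is granted arbitrary selective forces, so a plant with cruder controls can only do worse. I do not know the corresponding formula for three or more products.

**References and Notes**

1. T. Stoppard, *Arcadia* (Faber and Faber, London, 1993).

2. D. C. Kennedy, *The Thermodynamics and Economics of Waste*, FERMILAB-PUB-93/15-T (1993, revised 1994). For a recent argument that rates limit circularity, see J. Halloy, P. Chatzimpiros, F. Graner and T. Gregor, arXiv:2610.34026 (2026).

3. A. M. Tsirlin, V. Kazakov and D. V. Zubov, *J. Phys. Chem. A* **106**, 10926 (2002); J.-F. Chen, R.-X. Zhai, C. P. Sun and H. Dong, arXiv:2209.07269 (2022). The latter finds geodesic protocols for the slow membrane separation of ideal gases.

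4. E. Aurell, C. Mejía-Monasterio and P. Muratore-Ginanneschi, *Phys. Rev. Lett.* **106**, 250601 (2011); E. Aurell *et al.*, *J. Stat. Phys.* **147**, 487 (2012).

5. J. Dolbeault, B. Nazaret and G. Savaré, *Calc. Var.* **34**, 193 (2009); S. Lisini and A. Marigonda, arXiv:0909.2512; P. Cardaliaguet, G. Carlier and B. Nazaret, arXiv:1204.2517. Inequality (11) is the usual convex duality for such problems. The case (21) is a two-phase least-action problem of the type studied by Y. Brenier, *Arch. Rational Mech. Anal.* **138**, 319 (1997).

6. B. Derrida and A. Gerschenfeld, *J. Stat. Phys.* **137**, 978 (2009).

7. B. Meerson and P. V. Sasorov, *Phys. Rev. E* **89**, 010101(R) (2014), arXiv:1307.1867. With Boltzmann's constant set to 1, their inviscid action is $\Sigma/4$. Equation (5) evaluates its minimum for uniform initial density and every mobility satisfying (2). No large-deviation theorem for a microscopic model is claimed here.

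8. A. Vilenkin, B. Meerson and P. V. Sasorov, *J. Stat. Mech.* P06007 (2014), arXiv:1403.7601. I claim no priority for the quadratic mobility. To my recollection, that paper reports a cusp in its coefficient at $c=\frac12$. I have not compared the two calculations line by line, but the minimum (5) has no cusp. If $k_0$ and $k_1$ are the solutions of the Euler equation of (3) that vanish at 0 and 1, then
$$\Lambda=\frac{k_0'}{k_0}-\frac{k_1'}{k_1},\qquad \partial_c\ln\Lambda=-\frac{k_0'}{k_0}-\frac{k_1'}{k_1},$$
evaluated at $c$. Both terms of $\Lambda$ are positive, so $|\partial_c\ln\Lambda|\le\Lambda=O(1+|\xi|)$. The average (4) is therefore continuously differentiable in $c$.

9. Perfectly pure layers generally require unbounded forces and should be understood as a limit. The history $(1-\epsilon)h^*$ keeps $\rho$ away from 0 and 1, and by convexity it has no greater entropy production. The joint convexity of $j^2/m(\rho)$ also shows, by averaging over cross-sections, that transverse structure in the column cannot lower the minimum.

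10. B. Noble, *Methods Based on the Wiener–Hopf Technique for the Solution of Partial Differential Equations* (Pergamon, New York, 1958).

11. Put $r=2x-1$, $b=\xi^2+\frac14$ and $G(r)=f(x)f(1-x)$. Up to a constant, $(1-r^2)G$ is a product of two solutions of $\kappa_{rr}=V\kappa$, with $V=b/(1-r^2)$. Any such product $\Pi$ obeys $\Pi'''=4V\Pi'+2V'\Pi$. For $D=G'$ this gives
$$(1-r^2)D''-6rD'-(6+4b)D=-\frac{4brG}{1-r^2}<0\qquad(0<r<1).$$
We have $D(0)=0$ by symmetry. Also $D\to+\infty$ as $r\to1$, because $f'(x)$ diverges logarithmically as $x\to1$. At a negative interior minimum of $D$, the left side would be positive. Hence $D\ge0$ on $(0,1)$.

12. Take $m=\rho(1-\rho)$, $c=\frac12$ and $\tau=1$. Inside a mixed zone $|y|<\ell(t)$, equations (8) are solved by
$$(1-2\rho)u=\frac{\dot\ell}{\ell}\,y,\qquad \rho(1-\rho)u^2=\frac{3\Sigma}{4\ell}\Big(1-\frac{y^2}{\ell^2}\Big),\qquad \ddot\ell=-\frac{3\Sigma}{2\ell^2}.$$
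The half-width falls from rest at $L/2$ like a body under inverse-square attraction. Setting the time of fall equal to 1 gives $\Sigma=\pi^2L^3/96$, which is $\pi^2/8$ times the Wasserstein value $L^3/12$. This special case belongs to the work of refs. [7,8].
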